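\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\App}{\mathcal{A}_{+}^{-1}}
\newcommand{\Bpp}{\mathcal{B}_{+}^{-1}}
\newcommand{\Cpp}{\mathcal{C}_{+}^{-1}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\sg}{\mathbin{\sigma}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\spec}{\operatorname{sp}}

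\begin{document}

\title[Nonsurjective preservers of the norm of means]{Nonsurjective transformations preserving the norm of means: a Holszty\'nski theorem for general $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maps between the positive definite cones of arbitrary unital $C^*$-algebras which preserve the norm of an iterated Kubo--Ando mean of finite collections of elements. We assume neither linearity, nor continuity, nor any condition on the range. We prove that, after a congruence, a projection in the bidual of the target algebra cuts such a map down to an isometric Jordan $*$-homomorphism. This holds for the geometric mean and for every other Kubo--Ando mean, with exactly two families of exceptions: the weighted arithmetic and the weighted harmonic means. The corresponding statement for linear isometries is false.

In the commutative case we settle a problem of Dong, Li, Moln\'ar and Wong on general means. The answer is negative as the problem is posed, even for a symmetric strict mean. It is affirmative for every strict mean when the map is defined on the whole positive cone.
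\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Holszty\'nski \cite{Hol}, a linear isometry $T:C(X)\to C(Y)$ is a weighted composition operator on a part of $Y$, whether or not it is surjective. That is, there are a closed set $Y_0\subset Y$, a continuous surjection $\tau:Y_0\to X$ and a unimodular function $g$ such that $Tf=g\cdot(f\circ\tau)$ on $Y_0$. See \cite{JW} for locally compact spaces.

This theorem breaks down for noncommutative $C^*$-algebras. Every $C^*$-algebra embeds linearly and isometrically in a commutative one, and such an embedding does not see the product. Chu and Wong \cite{CW} find a projection in the bidual of the target which cuts a linear isometry down to a triple homomorphism, but this homomorphism may be zero. To obtain a faithful one, an additional hypothesis is needed, such as complete isometry \cite{BH}. For linear isometries with finite corank, see \cite{Mori}.

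Dong, Li, Moln\'ar and Wong \cite[Theorem 1.5]{DLMW} discovered a nonlinear version of Holszty\'nski's theorem. A map between suitable sets of positive continuous functions which preserves the norm of a power mean of all finite collections has the form $Tf=f\circ\tau$ on a part of $Y$; they call such maps \emph{generalized composition operators}. They left two questions about nonsurjective maps open. The first, which they regarded as out of reach at the end of their introduction, is the following.

\begin{problem}\label{P:nc}
What is the structure of a nonsurjective map between positive cones of general $C^*$-algebras which preserves the norm of means?
\end{problem}

Much is known about \emph{surjective} maps preserving the norm of a mean of pairs. They extend to Jordan $*$-isomorphisms in the case of the geometric mean \cite{CMM}, of the arithmetic mean \cite{DLMW,HO1,HO2}, and of any symmetric Kubo--Ando mean on $AW^*$-algebras \cite{CH}. The arguments use surjectivity to recover the order or the distance from the norms of means, and so they do not apply to Problem \ref{P:nc}.

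Let $\App$ be the set of positive invertible elements of a unital $C^*$-algebra $\A$. A \emph{Kubo--Ando mean} \cite{KA} is an operation
\[
a\sg b=a^{1/2}f(a^{-1/2}ba^{-1/2})a^{1/2},\quad a,b\in\App,
\]
where $f:(0,\infty)\to(0,\infty)$ is operator monotone and $f(1)=1$. The geometric mean corresponds to $f(t)=\sqrt t$. The \emph{weighted arithmetic} and \emph{weighted harmonic} means are
\[
(1-\lambda)a+\lambda b\quad\text{and}\quad\big((1-\lambda)a^{-1}+\lambda b^{-1}\big)^{-1},\qquad 0\le\lambda\le1.
\]
We extend $\sigma$ to collections of $2^k$ elements by iteration: $\sigma_0(a)=a$ and
\[
\sigma_{k+1}(a_1,\dots,a_{2^{k+1}})=\sigma_k(a_1,\dots,a_{2^k})\sg\sigma_k(a_{2^k+1},\dots,a_{2^{k+1}}).
\]
The maps we consider are those satisfying
\begin{equation}\label{E:hyp}
\|\sigma_k(Ta_1,\dots,Ta_{2^k})\|=\|\sigma_k(a_1,\dots,a_{2^k})\|,\quad a_1,\dots,a_{2^k}\in\App,\ k\ge0.
\end{equation}
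For commutative algebras and the arithmetic, geometric or harmonic mean, this is the condition of \cite{DLMW}, required only for collections of size $2^k$. Our main result says that \eqref{E:hyp} usually forces the Jordan structure which a linear isometry can lose.

\begin{theorem}\label{T:main}
Let $\A,\B$ be unital $C^*$-algebras, and let $\sigma$ be a Kubo--Ando mean which is neither a weighted arithmetic nor a weighted harmonic mean. Let $T:\App\to\Bpp$ be any map satisfying \eqref{E:hyp}, and put $c=T(1)^{1/2}$. Then there are a projection $p\in\B^{**}$, commuting with every $c^{-1}T(a)c^{-1}$, and an isometric Jordan $*$-homomorphism $J:\A\to p\B^{**}p$ such that
\begin{equation}\label{E:form}
c^{-1}T(a)c^{-1}p=J(a)\quad\text{and}\quad\|cJ(a)c\|=\|a\|,\qquad a\in\App.
\end{equation}

On the other hand, if $\sigma$ is a weighted arithmetic or harmonic mean, then for every noncommutative $\A$ there are $\B$ and $T$ satisfying \eqref{E:hyp} for which no such $p$ and $J$ exist.
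\end{theorem}

The projection $p$ plays the role of the set $Y_0$, and $J$ that of the composition with $\tau$. In contrast with the commutative case, the weight $c$ cannot be dropped (Example \ref{X:weight}). No bound can be put on $k$ in \eqref{E:hyp} (Example \ref{X:depth}). For the exceptional means with $0<\lambda<1$, what survives is a lifting of states (Proposition \ref{P:AH}).

\begin{corollary}\label{C:main}
Let $\sigma$ and $T$ be as in the first part of Theorem \ref{T:main}.
\begin{enumerate}[(a)]
\item If all irreducible representations of $\B$ have dimension at most $d$, then so do those of $\A$. In particular, $\A$ is commutative if $\B$ is.
\item If $\A=\B=M_n(\mathbb C)$, then there is a unitary $u$ such that either $T(a)=uau^*$ for all $a$, or $T(a)=ua^tu^*$ for all $a$.
\end{enumerate}
\end{corollary}

The second question of \cite{DLMW} concerns functions. A \emph{general mean} is a sequence of continuous functions $M_n:[0,\infty)^n\to[0,\infty)$, $n\ge2$, which are positively homogeneous, nondecreasing in each variable, and lie between the minimum and the maximum of their arguments. It acts pointwise on positive functions.

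\begin{problem}[{\cite[Problem 3.29]{DLMW}}]\label{P:gen}
Let $X,Y$ be locally compact Hausdorff spaces. Let $F(X)\subset C_0(X)_+$ be such that each nonempty compact $G_\delta$ set is the peak set of one of its members, and let $F(Y)\subset C_0(Y)_+$ have the same property. Suppose that $T:F(X)\to F(Y)$ satisfies
\begin{equation}\label{E:gen}
\|M_n(Tf_1,\dots,Tf_n)\|=\|M_n(f_1,\dots,f_n)\|,\quad f_1,\dots,f_n\in F(X),\ n\ge2.
\end{equation}
Must $T$ be a generalized composition operator?
\end{problem}

The bijective case was treated, under natural conditions, in \cite{MS}. Some nondegeneracy is clearly needed, because for $M_n=\max$ condition \eqref{E:gen} only says that $T$ preserves the norm. We call a general mean \emph{strict} if $M_n(s)<M_n(t)$ whenever $s\le t$ coordinatewise, $s\ne t$ and $M_n(t)>0$. All power means are strict, those with a nonpositive exponent being extended to $[0,\infty)^n$ by continuity.

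\begin{theorem}\label{T:comm}
\begin{enumerate}[(a)]
\item If the mean is strict and $F(X)=C_0(X)_+$, then Problem \ref{P:gen} has an affirmative answer: there are a locally compact set $Y_0\subset Y$ and a continuous surjection $\tau:Y_0\to X$ with $Tf=f\circ\tau$ on $Y_0$ for all $f\in C_0(X)_+$.
\item There is a symmetric strict mean for which Problem \ref{P:gen} has a negative answer, with $X$ and $Y$ finite.
\end{enumerate}
\end{theorem}

Part (a) assumes no symmetry, no smoothness, and no relation between the functions $M_n$ for different $n$.

Theorem \ref{T:main} and Corollary \ref{C:main} are proved in Section \ref{S:2}, and Theorem \ref{T:comm} in Section \ref{S:3}. The proof of Theorem \ref{T:main} studies the set generated by the graph of $T$ under $\sigma$. We show that its tangent directions at the identity span a space which is closed under double commutators. The coefficient responsible for this vanishes precisely for the two exceptional families.

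Three ideas are borrowed. Giving almost all the weight to one element and differentiating the norm comes from \cite[Lemma 3.5]{DLMW}. Koenigs' linearization was used as a logarithm for operator means by P\'alfia \cite{Pal}. The link between double commutators and totally geodesic sets of positive matrices goes back to Mostow \cite{Mos}.

\section{Nonsurjective maps preserving the norm of Kubo--Ando means between positive cones of $C^*$-algebras}\label{S:2}

We write $\A_{\sa}$ for the self-adjoint part of $\A$, and we put $[y,z]=yz-zy$ and $y\circ z=(yz+zy)/2$. A \emph{Jordan $*$-homomorphism} is a linear map which preserves $*$ and $\circ$. By \cite[Theorem 3.3]{Sto}, such a map is the sum of a $*$-homomorphism and a $*$-antihomomorphism with orthogonal ranges. In particular, it is isometric if it is injective.

A Kubo--Ando mean is monotone, is norm continuous on the positive definite cone, and satisfies $a\sg a=a$ and $(xax^*)\sg(xbx^*)=x(a\sg b)x^*$ for invertible $x$. Its representing function has the form
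\begin{equation}\label{E:int}
f(t)=\int_{[0,1]}\frac{t}{(1-s)t+s}\,dm(s)
\end{equation}
for a probability measure $m$; see \cite{KA}. Put $\lambda=f'(1)=\int s\,dm(s)$. The values $\lambda=0,1$ give the trivial means $a\sg b=a$ and $a\sg b=b$. Unless stated otherwise, we assume $0<\lambda<1$. Let $f_n$ denote the $n$th iterate of $f$.

\begin{lemma}\label{L:h}
The functions $\lambda^{-n}(f_n-1)$ converge, uniformly on compact subsets of $(0,\infty)$, to a real analytic concave function $h$ with $h'>0$. Near $1$ we have
\begin{equation}\label{E:h}
h(1+s)=s-\theta s^2+\gamma s^3+\cdots,\qquad 0\le\theta\le1.
\end{equation}
Here $\theta=0$ if and only if $\sigma$ is a weighted arithmetic mean, and $\theta=1$ if and only if it is a weighted harmonic mean. If $\theta>0$, then $h$ is strictly concave.
\end{lemma}

\begin{proof}
The integrand in \eqref{E:int} is a convex function of $s$. Hence
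\[
(1-\lambda+\lambda/t)^{-1}\le f(t)\le1-\lambda+\lambda t.
\]
By induction the same bounds hold for $f_n$ with $\lambda^n$ in place of $\lambda$, so $f_n\to1$ uniformly on compact sets.

By Koenigs' theorem \cite[Theorem 8.2]{Mil}, the functions $\lambda^{-n}(f_n-1)$ converge uniformly in a complex neighborhood of $1$ to a holomorphic function $h$ with $h(1)=0$, $h'(1)=1$ and $h(f(t))=\lambda h(t)$. The formula $h(t)=\lambda^{-n}h(f_n(t))$ extends the convergence and the analyticity to $(0,\infty)$. Each $f_n$ is increasing and concave, so $h$ is nondecreasing and concave. Being analytic and nonconstant, it has $h'>0$, and it is strictly concave unless it is affine.

Comparing the second order terms in $h(f(t))=\lambda h(t)$ gives
\[
\theta\lambda(1-\lambda)=-\tfrac12f''(1)=\int s(1-s)\,dm(s)=\lambda(1-\lambda)-\int(s-\lambda)^2\,dm(s).
\]
Thus $0\le\theta\le1$. We have $\theta=0$ exactly when $m$ is carried by $\{0,1\}$, and $\theta=1$ exactly when $m$ is the point mass at $\lambda$.
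\end{proof}

Fix a map $T:\App\to\Bpp$ satisfying \eqref{E:hyp}. Put
\[
c=T(1)^{1/2},\qquad\hT(a)=c^{-1}T(a)c^{-1},\qquad\C=\A\oplus\B.
\]
Note that $\|c\|=1$. Let $\G$ be the closure in $\Cpp$ of the set of all pairs
\[
\big(\sigma_k(a_1,\dots,a_{2^k}),\ \sigma_k(\hT a_1,\dots,\hT a_{2^k})\big),\quad k\ge0.
\]
Repeating a collection twice raises $k$ by one without changing the pair. Hence any two such pairs can be written with the same $k$, and it follows that $\G$ is closed under $\sigma$. It contains the identity $1$ of $\C$. By \eqref{E:hyp} and the congruence invariance of $\sigma$,
\begin{equation}\label{E:norm}
\|cbc\|=\|a\|,\quad(a,b)\in\G.
\end{equation}

For $u,v\in\Cpp$ define
\begin{align*}
S_{v,n}(u)&=u^{1/2}f_n(u^{-1/2}vu^{-1/2})u^{1/2}=u\sg(u\sg\cdots(u\sg v)\cdots),\\
V_v(u)&=u^{1/2}h(u^{-1/2}vu^{-1/2})u^{1/2}.
\end{align*}
If $v\in\G$, then $S_{v,n}$ maps $\G$ into itself. By Lemma \ref{L:h},
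\begin{equation}\label{E:step}
S_{v,n}(u)=u+\lambda^nV_v(u)+o(\lambda^n),\quad n\to\infty.
\end{equation}
For fixed $v$ this holds uniformly for $u$ in the ball $U=\{u\in\C_{\sa}:\|u-1\|\le1/2\}$. The holomorphic functional calculus shows that $V_v$ is Lipschitz on $U$.

Consider the Banach space of Lipschitz maps $U\to\C_{\sa}$, normed by the sum of the supremum norm $\|\cdot\|_\infty$ and the Lipschitz constant. Let $\V$ be the closed convex cone generated in this space by the maps $V_v$, $v\in\G$. For $V\in\V$, the $\A$-component of $V(a,b)$ depends only on $a$, because this is true of the generators. Put
\[
\K=\{V(1):V\in\V\},\qquad\Ss=\overline{\K-\K}\subset\C_{\sa}.
\]
Since $V_v(1)=h(v)$, the convex cone $\K$ contains $h(v)$ for every $v\in\G$. Every $y\in\A_{\sa}$ of small norm equals $h(a)$ for some $a\in\App$. Therefore
\begin{equation}\label{E:onto}
\text{for each }y\in\A_{\sa}\text{ there is }Y\in\B_{\sa}\text{ with }(y,Y)\in\K.
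\end{equation}

\begin{lemma}\label{L:flow}
Let $V\in\V$. The solution of $u'=V(u)$, $u(0)=1$, lies in $\G$ for all small $t\ge0$. In particular, for each $z\in\K$ there is a curve $u(t)=1+tz+o(t)$ in $\G$.
\end{lemma}

\begin{proof}
Take $t_0>0$ with $t_0\|V\|_\infty<1/8$. The solution exists on $[0,t_0]$ and stays within $1/8$ of $1$.

Suppose first that $V=V_{v_1}+\dots+V_{v_r}$ with $v_i\in\G$. The composition $S_n$ of the maps $S_{v_1,n},\dots,S_{v_r,n}$ sends $\G$ into $\G$. By \eqref{E:step} and the Lipschitz property,
\[
S_n(u)=u+\lambda^nV(u)+o(\lambda^n)
\]
uniformly for $\|u-1\|\le1/4$. So the iterates $S_n^j(1)$ form an Euler scheme with step $\lambda^n$. The errors $\epsilon_j=\|S_n^j(1)-u(j\lambda^n)\|$ satisfy $\epsilon_0=0$ and
\[
\epsilon_{j+1}\le\big(1+\lambda^n\operatorname{Lip}V\big)\epsilon_j+o(\lambda^n),
\]
uniformly in $j$, as long as $(j+1)\lambda^n\le t_0$ and $\epsilon_j\le1/8$. By induction on $j$, they tend to zero uniformly as $n\to\infty$. Since $\G\cap U$ is closed, $u(t)\in\G$ for $0\le t\le t_0$.

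A change of time gives the same conclusion for positive multiples of such sums. These multiples are dense in $\V$, and by Gronwall's inequality the solution on $[0,t_0]$ depends continuously on $V$.
\end{proof}

Let $\Omega$ be the set of states $\omega$ of $\B$ with $\omega(c)=1$. It is nonempty, convex and weak$^*$ compact. Since $0\le c\le1$, the Cauchy--Schwarz inequality gives $\omega(cxc)=\omega(x)$ for $\omega\in\Omega$ and $x\in\B^{**}$.

\begin{lemma}\label{L:state}
For every state $\varphi$ of $\A$ there is $\omega\in\Omega$ such that $\omega(Y)=\varphi(y)$ for all $(y,Y)\in\Ss$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{E:max}
\max\spec(y)=\max_{\omega\in\Omega}\omega(Y),\quad(y,Y)\in\K.
\end{equation}
By Lemma \ref{L:flow} and \eqref{E:norm}, as $t\downarrow0$,
\[
\|c^2+tcYc\|=\|1+ty\|+o(t)=1+t\max\spec(y)+o(t).
\]
The left side is at least $1+t\omega(Y)$ for each $\omega\in\Omega$. It is at most $1+t\omega_t(cYc)$, where $\omega_t$ is a state at which the positive element $c^2+tcYc$ attains its norm. As $\omega_t(c^2)\to1$, every cluster point of $\omega_t$ belongs to $\Omega$. This proves \eqref{E:max}.

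Let $(y_i,Y_i)\in\K$, $1\le i\le r$. The compact convex set
\[
\big\{\big(\omega(Y_i)-\varphi(y_i)\big)_{i=1}^r:\omega\in\Omega\big\}\subset\mathbb R^r
\]
meets $[0,\infty)^r$. Otherwise, by separation, there would be $t_i\ge0$ with $\omega(\sum t_iY_i)<\varphi(\sum t_iy_i)$ for all $\omega\in\Omega$, contrary to \eqref{E:max}. By compactness, some $\omega\in\Omega$ satisfies $\omega(Y)\ge\varphi(y)$ for all $(y,Y)\in\K$.

Given $(y,Y)\in\K$, choose $(-y,Y')\in\K$ by \eqref{E:onto}. Then $\omega(Y+Y')\le0$ by \eqref{E:max}, so $\omega(Y)\le-\omega(Y')\le\varphi(y)$. Thus equality holds on $\K$, and hence on $\Ss$.
\end{proof}

\subsection{Preservers of the norm of the arithmetic and the harmonic means}

For these means we have $h(t)=t-1$ and $h(t)=1-1/t$, respectively. Applying Lemma \ref{L:state} to the pairs $(h(a),h(\hT a))$ gives the following.

\begin{proposition}\label{P:AH}
Let $\sigma$ be a weighted arithmetic (resp.\ harmonic) mean with $0<\lambda<1$, and let $T$ satisfy \eqref{E:hyp}. For every state $\varphi$ of $\A$ there is a state $\omega$ of $\B$ such that
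\[
\omega(Ta)=\varphi(a)\quad\big(\text{resp. }\omega((Ta)^{-1})=\varphi(a^{-1})\big),\qquad a\in\App.
\]
\end{proposition}

No multiplicative structure can be recovered in these two cases.

\begin{example}\label{X:AH}
Let $0\le\lambda\le1$, and let $\B$ be the algebra of continuous functions on the state space of $\A$. Define
\[
(Ta)(\varphi)=\varphi(a),\qquad\text{resp.}\qquad(Ta)(\varphi)=\varphi(a^{-1})^{-1}.
\]
Then $\|Ta\|=\|a\|$, and $T(a\sg b)=Ta\sg Tb$ for the weighted arithmetic (resp.\ harmonic) mean $\sigma$. So \eqref{E:hyp} holds. Every Jordan $*$-homomorphism from $\A$ into the commutative algebra $\B^{**}$ annihilates commutators, so none is injective if $\A$ is noncommutative.
\end{example}

\subsection{Preservers of the norm of the other Kubo--Ando means}

In this subsection $0<\theta<1$. The first lemma is the only place where we use $\theta\ne1$.

\begin{lemma}\label{L:triple}
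If $y,z\in\Ss$, then $[z,[z,y]]\in\Ss$.
\end{lemma}

\begin{proof}
Regard $h$ as a real analytic map on $\Cpp$, with derivative $Dh$. For $u,v\in\G$ we have $h(S_{v,n}(u))-h(u)\in\Ss$. Dividing by $\lambda^n$ and using \eqref{E:step}, we get
\[
Dh(u)[V_v(u)]\in\Ss.
\]
Let $y\in\K$, and differentiate this expression at $t=0$ along a curve $u(t)=1+ty+o(t)$ in $\G$. Take $v$ near $1$, so that the power series \eqref{E:h} applies and $V_v(u)=u\,h(u^{-1}v)$. Then
\begin{align*}
V_v(u(t))&=h(v)+t\big(y\,h(v)-Dh(v)[yv]\big)+o(t),\\
Dh(u(t))[w]&=w-t\theta(yw+wy)+o(t)\|w\|.
\end{align*}
Consequently,
\[
\Psi_v(y):=y\,h(v)-Dh(v)[yv]-\theta\big(y\,h(v)+h(v)y\big)\in\Ss.
\]
By linearity and continuity this holds for all $y\in\Ss$.

Write $v=1+e$ and $\Sigma(e,y)=e^2y+eye+ye^2$. Up to terms of order $\|e\|^3$,
\begin{align*}
h(v)&=e-\theta e^2,\\
Dh(v)[yv]&=y+ye-\theta(ey+ye)-\theta(eye+ye^2)+\gamma\Sigma(e,y).
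\end{align*}
The terms of first order in $e$ cancel in $\Psi_v(y)$, and we obtain
\[
\Psi_v(y)=-y+\alpha\Sigma(e,y)+\beta\,eye+O(\|e\|^3),\qquad\alpha=\theta^2-\gamma,\quad\beta=\theta(1-\theta)\ne0.
\]
Now let $v$ run along a curve $1+tz+o(t)$ in $\G$, where $z\in\K$. Adding $y$, dividing by $t^2$ and letting $t\downarrow0$, we find that
\begin{equation}\label{E:cubic}
\alpha\Sigma(z,y)+\beta\,zyz\in\Ss.
\end{equation}
This expression is quadratic in $z$, and $\K$ is a convex cone. So, by polarization and continuity, \eqref{E:cubic} holds for all $y,z\in\Ss$.

Observe that $[z,[z,y]]=\Sigma(z,y)-3zyz$. If $3\alpha+\beta=0$, then the expression in \eqref{E:cubic} is a nonzero multiple of $[z,[z,y]]$, and we are done. If $3\alpha+\beta\ne0$, the choice $y=z$ shows that $\Ss$ is closed under cubes. Polarization gives $\Sigma(z,y)\in\Ss$, and then $zyz\in\Ss$ by \eqref{E:cubic}. The assertion follows in this case too.
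\end{proof}

Fix a pure state $\varphi$ of $\A$ and a state $\omega\in\Omega$ as in Lemma \ref{L:state}. Let $(\rho,H,\eta)$ be the GNS triple of $\omega$.

\begin{lemma}\label{L:kernel}
\begin{enumerate}[(a)]
\item If $t>0$ and $(t1,b)\in\G$, then $\rho(b)\eta=t\eta$.
\item If $(0,N)\in\Ss$, then $\rho(N)\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\omega(h(b))=h(t)$ by Lemma \ref{L:state}, and $\omega(b)=\omega(cbc)\le t$ by \eqref{E:norm}. By strict concavity, the function
\[
g(s)=h(t)+h'(t)(s-t)-h(s)
\]
is nonnegative and vanishes only at $s=t$. Since $\omega(g(b))=h'(t)(\omega(b)-t)\le0$, the spectral measure of $\rho(b)$ at $\eta$ is concentrated at $t$.

(b) Suppose first that $(0,N)=V(1)$ with $V\in\V$. The $\A$-component of the equation $u'=V(u)$ involves only the $\A$-component of $u$, and it has the constant solution $1$. By uniqueness and Lemma \ref{L:flow}, the solution starting at $1$ has the form $(1,b(t))\in\G$, with $b'(0)=N$. By (a), $\rho(b(t))\eta=\eta$, and so $\rho(N)\eta=0$.

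To pass from $\K$ to $\Ss$ we use the open mapping theorem for cones \cite{dJM}: if a bounded linear map sends a closed convex cone in a Banach space onto a Banach space, then there is a constant $\kappa$ such that every vector $y$ has a preimage in the cone of norm at most $\kappa\|y\|$. We apply it to the map sending $V\in\V$ to the $\A$-component of $V(1)$, which is onto by \eqref{E:onto}.

Given $(y_1,Y_1),(y_2,Y_2)\in\K$, we can thus choose $(-y_2,Y')\in\K$ and $(y_2-y_1,Y'')\in\K$ with $\|Y''\|\le\kappa\|y_1-y_2\|$. By the case already proved, both $\rho(Y_2+Y')$ and $\rho(Y_1+Y'+Y'')$ annihilate $\eta$. Hence
\[
\|\rho(Y_1-Y_2)\eta\|=\|\rho(Y'')\eta\|\le\kappa\|y_1-y_2\|.
\]
By continuity, $\|\rho(Y)\eta\|\le\kappa\|y\|$ for all $(y,Y)\in\Ss$.
\end{proof}

Let $H_\varphi$ be the smallest closed subspace of $H$ which contains $\eta$ and is invariant under all $\rho(Y)$, $(y,Y)\in\Ss$. It reduces these self-adjoint operators. Since $h$ has a continuous inverse, it also reduces $\rho(\hT a)$ for every $a\in\App$.

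\begin{lemma}\label{L:L}
The formula $L(y)=\rho(Y)|_{H_\varphi}$, $(y,Y)\in\Ss$, defines a unital positive linear map $L:\A_{\sa}\to B(H_\varphi)$. For $y,z\in\A_{\sa}$ we have $\langle L(y)\eta,\eta\rangle=\varphi(y)$ and
\begin{equation}\label{E:Lie}
L([z,[z,y]])=[L(z),[L(z),L(y)]].
\end{equation}
If $y$ and $z$ commute, then so do $L(y)$ and $L(z)$.
\end{lemma}

\begin{proof}
Let $H'$ be the common kernel of the operators $\rho(N)$ with $(0,N)\in\Ss$. It contains $\eta$ by Lemma \ref{L:kernel}(b). Let $\zeta\in H'$ and $(y,Y),(0,N)\in\Ss$. By Lemma \ref{L:triple} we have $(0,[N,[N,Y]])\in\Ss$, so
\[
0=\rho(N^2Y-2NYN+YN^2)\zeta=\rho(N)^2\rho(Y)\zeta.
\]
As $\rho(N)$ is self-adjoint, $\rho(N)\rho(Y)\zeta=0$. Thus $H'$ is invariant, and $H_\varphi\subset H'$. Together with \eqref{E:onto}, this shows that $L$ is a well defined linear map on $\A_{\sa}$. The two identities follow from Lemmas \ref{L:state} and \ref{L:triple}. Note also that
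\begin{equation}\label{E:Lh}
L(h(a))=h\big(\rho(\hT a)|_{H_\varphi}\big),\quad a\in\App.
\end{equation}

If $y$ and $z$ commute, then $L(z)$ commutes with $[L(z),L(y)]$ by \eqref{E:Lie}. By the Kleinecke--Shirokov theorem \cite{Kle}, the commutator $[L(z),L(y)]$ is quasinilpotent. Being skew-adjoint, it is zero.

In particular, $L(1)$ commutes with the range of $L$. Lemma \ref{L:kernel}(a) and \eqref{E:Lh}, with $a=2\cdot1$, give $L(1)\eta=\eta$. The fixed space of $L(1)$ is therefore invariant and contains $\eta$, so $L(1)$ is the identity.

Finally, let $y\ge0$. The range of $h$ is an open interval containing $0$; let $\ell<0$ be its left endpoint.

Suppose that $\ell=-\infty$. For $s>0$ put $a=h^{-1}(-sy)$. Then $\|a\|\le1$, so $\hT a\le\|c^{-2}\|$. By \eqref{E:Lh}, we have $-sL(y)\le h(\|c^{-2}\|)$. Letting $s\to\infty$ gives $L(y)\ge0$.

Suppose that $\ell$ is finite. We may assume that $\|y\|\le|\ell|/2$. For small $\epsilon>0$ there is $a\in\App$ with $h(a)=(\ell+\epsilon)1+y$. By \eqref{E:Lh}, we have $\ell+\epsilon+L(y)\ge\ell$. Letting $\epsilon\to0$ gives $L(y)\ge0$ again.
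\end{proof}

\begin{lemma}\label{L:Jordan}
We have $L(y\circ z)=L(y)\circ L(z)$ for all $y,z\in\A_{\sa}$. Moreover, $\rho(\hT a)|_{H_\varphi}=L(a)$ for all $a\in\App$.
\end{lemma}

\begin{proof}
Consider the symmetric bilinear map $\Delta(y,z)=L(y\circ z)-L(y)\circ L(z)$. Since $L$ is unital and positive, Kadison's inequality \cite{Kad} gives $\Delta(y,y)\ge0$.

We claim that $\Delta(y,y)\eta=0$. Adding a scalar to $y$ does not change $\Delta(y,y)$, so we may assume that $\varphi(y)=0$. Let $(\pi,\xi)$ be the GNS representation and cyclic vector of $\varphi$. Then $\pi$ is irreducible, and $\pi(y)\xi\perp\xi$. By Kadison's transitivity theorem \cite[Theorem 5.4.3]{KR} and functional calculus, there is $x\in\A$ with
\[
0\le x\le1,\qquad\pi(x)\xi=0,\qquad\pi(x)\pi(y)\xi=\pi(y)\xi.
\]
Then $0\le L(x)\le1$ and $\langle L(x)\eta,\eta\rangle=\varphi(x)=0$, so $L(x)\eta=0$. Evaluating both sides of $L([y,[y,x]])=[L(y),[L(y),L(x)]]$ in the vector state of $\eta$, we get
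\[
\varphi(y^2)=\varphi(yxy)=\langle L(x)L(y)\eta,L(y)\eta\rangle\le\|L(y)\eta\|^2.
\]
This says that $\langle\Delta(y,y)\eta,\eta\rangle\le0$, and the claim follows.

Let $H''\subset H_\varphi$ be the common kernel of all the operators $\Delta(y,z)$. By the claim and polarization, $\eta\in H''$. We show that $H''$ is invariant under the range of $L$. Since $[z,[z,y]]=4\big(z^2\circ y-z\circ(z\circ y)\big)$, identity \eqref{E:Lie} can be rewritten as
\[
\Delta(z^2,y)+\Delta(z,z)\circ L(y)=\Delta(z,z\circ y)+L(z)\circ\Delta(z,y).
\]
Applying this to $\zeta\in H''$ yields
\begin{equation}\label{E:d1}
\Delta(z,z)L(y)\zeta=\Delta(z,y)L(z)\zeta.
\end{equation}
On the other hand, $L(z)$ commutes with $L(z^2)$ by Lemma \ref{L:L}, and hence with $\Delta(z,z)$. So $\Delta(z,z)L(z)\zeta=0$. Replace $z$ by $z+ty$ and take the coefficient of $t$ to obtain
\begin{equation}\label{E:d2}
\Delta(z,z)L(y)\zeta+2\Delta(z,y)L(z)\zeta=0.
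\end{equation}
By \eqref{E:d1} and \eqref{E:d2}, $\Delta(z,z)L(y)\zeta=0$ for all $z$, that is, $L(y)\zeta\in H''$. The minimality of $H_\varphi$ now gives $H''=H_\varphi$, so $\Delta=0$.

A unital Jordan homomorphism commutes with the continuous functional calculus. Thus $L(h(a))=h(L(a))$, and the last assertion follows from \eqref{E:Lh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The last assertion is Example \ref{X:AH}. For the first part, Lemma \ref{L:h} gives $0<\theta<1$, so the preceding lemmas apply.

Let $\D\subset\B$ be the $C^*$-algebra generated by $\hT(\App)$. It contains $\hT(1)=1$. For each pure state $\varphi$ of $\A$ we have constructed a state $\omega_\varphi\in\Omega$ and a representation $d\mapsto\rho(d)|_{H_\varphi}$ of $\D$. Let $\rho_0$ be the direct sum of these representations, and let $J_0$ be the direct sum of the complex linear extensions of the corresponding maps $L$. By Lemma \ref{L:Jordan}, $J_0$ is a unital Jordan $*$-homomorphism with
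\[
\rho_0(\hT a)=J_0(a),\quad a\in\App.
\]
As $\App$ spans $\A$, the range of $J_0$ lies in $\rho_0(\D)$. Every pure state of $\A$ is the composition of $J_0$ with a vector state. So $J_0$ is injective, and hence isometric.

Let $1-p\in\D^{**}\subset\B^{**}$ be the weak$^*$ limit of an approximate unit of the ideal $\ker\rho_0$. Then $p$ is a projection commuting with $\D$, and $\rho_0(d)\mapsto dp$ is a $*$-isomorphism of $\rho_0(\D)$ onto $\D p$. Composing it with $J_0$, we obtain an isometric Jordan $*$-homomorphism $J$ with $\hT(a)p=J(a)$ for $a\in\App$.

It remains to compute $\|cJ(a)c\|$. We have $0\le cJ(a)c\le T(a)$, so $\|cJ(a)c\|\le\|a\|$. Each $\omega_\varphi$ vanishes on $\ker\rho_0$, so $\omega_\varphi(p)=1$. Therefore
\[
\omega_\varphi(cJ(a)c)=\omega_\varphi(J(a))=\omega_\varphi(\hT a)=\varphi(a).
\]
Taking the supremum over the pure states $\varphi$ gives $\|cJ(a)c\|\ge\|a\|$.
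\end{proof}

\begin{remark}
The part of $T$ described in \eqref{E:form} accounts for all the norms in \eqref{E:hyp}. Indeed, unital Jordan $*$-homomorphisms preserve $\sigma$, so \eqref{E:form} implies
\[
\sigma_k(Ta_1,\dots,Ta_{2^k})\ge cJ\big(\sigma_k(a_1,\dots,a_{2^k})\big)c,
\]
and the right side has norm $\|\sigma_k(a_1,\dots,a_{2^k})\|$. Thus \eqref{E:hyp} is equivalent to the conclusion of Theorem \ref{T:main} together with the inequality $\le$ in \eqref{E:hyp}.
\end{remark}

\subsection{Consequences and examples}

\begin{proof}[Proof of Corollary \ref{C:main}]
(a) The irreducible representations of a $C^*$-algebra have dimension at most $d$ if and only if the algebra satisfies the standard polynomial identity of degree $2d$ (the Amitsur--Levitzki theorem; cf.\ \cite[\S3.6]{Dix}). This identity is multilinear, so it passes from $\B$ to $\B^{**}$. Reversing the order of all products changes the standard polynomial at most by a sign. Since $J$ is injective and is the sum of a homomorphism and an antihomomorphism, $\A$ satisfies the identity as well.

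(b) Comparing dimensions, we see that $p=1$ and that $J$ is a Jordan $*$-automorphism of $M_n(\mathbb C)$. Hence $J$ has one of the two stated forms. By \eqref{E:form} and continuity, $\|cec\|=1$ for every rank one projection $e$. So $c=1$ and $T=J$ on $\App$.
\end{proof}

The following example shows that the weight $c$ is unavoidable.

\begin{example}\label{X:weight}
Let $\A=M_n(\mathbb C)$ with $n\ge2$, and let $\B$ consist of the continuous $\A$-valued functions on the unit sphere of $\mathbb C^n$. Define $e,c\in\B$ by $e(\xi)=\xi\xi^*$ and $c=(1+e)/2$, and put
\[
(Ta)(\xi)=c(\xi)\,a\,c(\xi).
\]
Since $\|c(\xi)\|=1$ and $c(\xi)\xi=\xi$, we have $\|Ta\|=\|a\|$. Also $T(a\sg b)=Ta\sg Tb$. So \eqref{E:hyp} holds for every $\sigma$.

Suppose that a projection $q\in\B^{**}$ commutes with the range of $T$, and that $a\mapsto T(a)q$ extends to a Jordan $*$-homomorphism. Then $c^2q$ is a projection, which forces $q\le e$. The homomorphism therefore takes values in the commutative algebra $e\B^{**}e$, and so it vanishes on $M_n(\mathbb C)$. Hence $q=0$.
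\end{example}

A variation on \cite[Example 1.4]{DLMW} shows that collections of bounded size do not suffice.

\begin{example}\label{X:depth}
Fix $r\ge1$, and let $\A=\mathbb C$ and $\B=\mathbb C^{r+1}$. For $1\le j\le r+1$, let the $j$th coordinate of $Tt$ be $t/2$ if $t=j+1$, and $t$ otherwise. A collection of at most $r$ numbers misses $j+1$ for some $j$. Its mean is reproduced in the $j$th coordinate and, by monotonicity, is not exceeded in the others. So \eqref{E:hyp}$\,$holds whenever $2^k\le r$. But $c=1$ and no coordinate of $T$ is the identity map, so \eqref{E:form} fails.
\end{example}

\section{Nonsurjective maps between positive cones of commutative $C^*$-algebras which preserve the norm of a general mean}\label{S:3}

Let $X_\infty$ and $Y_\infty$ be obtained from $X$ and $Y$ by adjoining a point at infinity, where all our functions vanish. Condition \eqref{E:gen} with $n=2$ and $f_1=f_2$ shows that $T$ preserves the norm.

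\subsection{Preservers defined on the whole positive cone}

For a general mean, repeating one function many times need not concentrate the norm near its peak set. We use narrow and high peaks instead.

\begin{lemma}\label{L:local}
Let $m\ge1$, $K>0$ and $x_0\in X$. There are a number $R>0$ and a function $N(r;t_1,\dots,t_m)$, obtained from $M_{2m}$ by putting $t_1,\dots,t_m$ in one half of the places and $r$ in all the others, with the following property. For each neighborhood $W$ of $x_0$, let $g_W\in C_0(X)_+$ vanish off $W$ and satisfy $g_W(x_0)=\|g_W\|=R$. Then
\[
\lim_W\|N(g_W;f_1,\dots,f_m)\|=N(R;f_1(x_0),\dots,f_m(x_0))
\]
for all $f_1,\dots,f_m\in C_0(X)_+$ of norm at most $K$.
\end{lemma}

\begin{proof}
Let $\mu=M_{2m}(1,\dots,1,0,\dots,0)$, with $m$ ones. If $\mu=0$, put the $t_i$ in the first half and take $R=1$. If $\mu>0$, put $r$ in the first half and take $R=K/\mu$. In both cases
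\[
N(0;K,\dots,K)\le N(R;0,\dots,0).
\]
Hence the values of $N(g_W;f_1,\dots,f_m)$ outside $W$ do not exceed its value at $x_0$. At $x\in W$ its value is at most $N(R;f_1(x),\dots,f_m(x))$. The assertion follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comm}(a)]
Fix $x_0\in X$, and let $f_1,\dots,f_l\in C_0(X)_+$ satisfy $t_i:=f_i(x_0)>0$. Choose $p_i\in C_0(X)_+$ with $p_i(x_0)=\|p_i\|=t_i$. Apply Lemma \ref{L:local} with $m=2l$ and $K=\max_i\|f_i\|$, and put
\[
v=N(R;t_1,\dots,t_l,t_1,\dots,t_l)>0.
\]
Let $y_W\in Y_\infty$ be a point where $N(Tg_W;Tf_1,\dots,Tf_l,Tp_1,\dots,Tp_l)$ attains its norm. Along a subnet, $y_W\to y\in Y_\infty$ and $(Tg_W)(y_W)\to r\in[0,R]$. By \eqref{E:gen} and Lemma \ref{L:local},
\begin{equation}\label{E:v}
N\big(r;Tf_1(y),\dots,Tf_l(y),Tp_1(y),\dots,Tp_l(y)\big)=v.
\end{equation}

Now replace $p_i$ by a second copy of $f_i$. The values of the collection at $x_0$ do not change, so the norm of its mean still tends to $v$. Evaluating its image at $y_W$, we see that the left side of \eqref{E:v} remains at most $v$ when $Tp_i(y)$ is replaced by $Tf_i(y)$. Since the mean is strict, it follows that
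\[
Tf_i(y)\le Tp_i(y)\le t_i,\quad 1\le i\le l.
\]
Thus each argument in \eqref{E:v} is at most the corresponding argument in the definition of $v$. Strictness forces equality throughout, so $Tf_i(y)=f_i(x_0)$ for all $i$.

By compactness there is one point $y\in Y_\infty$ with $Tf(y)=f(x_0)$ for all $f$ such that $f(x_0)>0$. Let now $f(x_0)=0$, and apply Lemma \ref{L:local} with $m=1$ and $K>\|f\|$. Since $(Tg_W)(y)=R$, we have
\[
N(R;Tf(y))\le\lim_W\|N(g_W;f)\|=N(R;0).
\]
By strictness, $Tf(y)=0$. So $Tf(y)=f(x_0)$ for every $f\in C_0(X)_+$.

The set
\[
\{(y,x)\in Y_\infty\times X_\infty:Tf(y)=f(x)\text{ for all }f\in C_0(X)_+\}
\]
is compact. As $C_0(X)_+$ separates the points of $X_\infty$, it is the graph of a continuous map $\tau$ from a compact subset of $Y_\infty$ into $X_\infty$, and $\tau(\infty)=\infty$. We have just shown that the range of $\tau$ contains $X$. The set $Y_0=\tau^{-1}(X)$ lies in $Y$. It is open in a compact set, and hence locally compact.
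\end{proof}

\subsection{Preservers defined on smaller sets of functions}

\begin{proof}[Proof of Theorem \ref{T:comm}(b)]
For $u\in\mathbb R^n$, let $\bar u$ be the average of the coordinates, and put
\[
\mu=\tfrac12(\max u+\min u),\qquad d=\max u-\min u,\qquad\chi(d)=\frac1{2\max\{1,d\}}.
\]
Define
\[
m_n(u)=\mu+\chi(d)(\bar u-\mu).
\]
This function is continuous and symmetric, lies between $\min u$ and $\max u$, and commutes with the addition of a constant to all coordinates.

It is also strictly increasing in each coordinate. Indeed, as a function of one coordinate it is piecewise smooth. The derivative is $\chi(d)/n$ while that coordinate is neither the largest nor the smallest. Otherwise, since $|\bar u-\mu|\le d/2$, the derivative is at least
\[
\frac12-\frac{\chi(d)}2+\frac{\chi(d)}n-\frac{d\,|\chi'(d)|}2\ge\frac{\chi(d)}n>0.
\]

Put $M_n(t)=\exp m_n(\log t_1,\dots,\log t_n)$ if all $t_i>0$, and $M_n(t)=0$ otherwise. As $|m_n-\mu|\le1/4$, the function $M_n$ is continuous on $[0,\infty)^n$. We have thus defined a symmetric strict mean. If $u$ takes exactly two values, the smaller one $j$ times, and $d\ge1$, then
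\begin{equation}\label{E:two}
m_n(u)=\mu+\frac14-\frac j{2n},
\end{equation}
which does not depend on $d$.

Let $X=\{x_1,x_2\}$, $Y=\{y_1,y_2,y_3,y_4\}$, $F(X)=\{f_1,f_2,f_3\}$ and $F(Y)=C(Y)_+$. The logarithms of the $f_i$ and of their images are given by the following table.
\[
\begin{array}{c|rr}
 &x_1&x_2\\\hline
\log f_1&0&-3\\
\log f_2&-3&0\\
\log f_3&0&0
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
 &y_1&y_2&y_3&y_4\\\hline
\log Tf_1&-1&-2&0&-4\\
\log Tf_2&-2&-1&-4&0\\
\log Tf_3&-1&-1&0&0
\end{array}
\]
Every nonempty subset of $X$ is the peak set of some $f_i$.

Consider a finite collection from $F(X)$. If it omits $f_1$ or $f_2$, then both sides of \eqref{E:gen} equal $1$. If it contains both, then by \eqref{E:two} the mean of its image takes at $y_1,y_2$ the values which its own mean takes at $x_1,x_2$. By monotonicity, the values at $y_3,y_4$ are not larger. So \eqref{E:gen} holds. However, no column of the second table equals a column of the first, and so $T$ is not a generalized composition operator.
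\end{proof}

We close with a question. The proof of Theorem \ref{T:main} uses the fact that the iterated means of a set form a set which is closed under $\sigma$. The Karcher mean is another extension of the geometric mean to several variables (see \cite{Pal}), and our argument does not cover it.

\begin{problem}
Does the conclusion of Theorem \ref{T:main} hold for every map $T:\App\to\Bpp$ which preserves the norm of the Karcher mean of all finite collections?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BH} D. P. Blecher and D. M. Hay, Complete isometries -- an illustration of noncommutative functional analysis, \emph{Contemp. Math.} \textbf{328} (2003), 85--97.

\bibitem{CMM} F. Chabbabi, M. Mbekhta and L. Moln\'ar, Characterizations of Jordan $*$-isomorphisms of $C^*$-algebras by weighted geometric mean related operations and quantities, \emph{Linear Algebra Appl.} \textbf{588} (2020), 364--390.

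\bibitem{CH} E. Chetcuti and C. Healey, Extending surjective maps preserving the norm of symmetric Kubo--Ando means, arXiv:2412.03094.

\bibitem{CW} C.-H. Chu and N.-C. Wong, Isometries between $C^*$-algebras, \emph{Rev. Mat. Iberoamericana} \textbf{20} (2004), 87--105.

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{DLMW} Y. Dong, L. Li, L. Moln\'ar and N.-C. Wong, Transformations preserving the norm of means between positive cones of general and commutative $C^*$-algebras, \emph{J. Operator Theory} \textbf{88} (2022), 365--406; arXiv:2104.05909.

\bibitem{HO1} O. Hatori and S. Oi, Order isomorphisms on positive cones of non-unital $C^*$-algebras, arXiv:2609.21339.

\bibitem{HO2} O. Hatori and S. Oi, Surjective Fischer--Musz\'ely maps on positive cones of JB-algebras, arXiv:2609.19668.

\bibitem{Hol} W. Holszty\'nski, Continuous mappings induced by isometries of spaces of continuous functions, \emph{Studia Math.} \textbf{26} (1966), 133--136.

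\bibitem{JW} J.-S. Jeang and N.-C. Wong, Weighted composition operators of $C_0(X)$'s, \emph{J. Math. Anal. Appl.} \textbf{201} (1996), 981--993.

\bibitem{dJM} M. de Jeu and M. Messerschmidt, A strong open mapping theorem for surjections from cones onto Banach spaces, \emph{Adv. Math.} \textbf{259} (2014), 43--66; arXiv:1302.2822.

\bibitem{Kad} R. V. Kadison, A generalized Schwarz inequality and algebraic invariants for operator algebras, \emph{Ann. of Math.} \textbf{56} (1952), 494--503.

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vol.~I, Academic Press, New York, 1983.

\bibitem{Kle} D. C. Kleinecke, On operator commutators, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 535--536.

\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, \emph{Math. Ann.} \textbf{246} (1980), 205--224.

\bibitem{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, Princeton, 2006.

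\bibitem{MS} L. Moln\'ar and P. Szokol, Transformations preserving norms of means of positive operators and nonnegative functions, \emph{Integral Equations Operator Theory} \textbf{83} (2015), 271--290.

\bibitem{Mori} M. Mori, Isometries between $C^*$-algebras with finite corank, arXiv:2607.13367.

\bibitem{Mos} G. D. Mostow, Some new decomposition theorems for semi-simple groups, \emph{Mem. Amer. Math. Soc.} \textbf{14} (1955), 31--54.

\bibitem{Pal} M. P\'alfia, Operator means of probability measures and generalized Karcher equations, \emph{Adv. Math.} \textbf{289} (2016), 951--1007.

\bibitem{Sto} E. St{\o}rmer, On the Jordan structure of $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965), 438--447.

\end{thebibliography}

\end{document}
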